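\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Db}{D^b}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of a categorical Torelli theorem]{A short proof of the categorical Torelli theorem for quartic del Pezzo surfaces}
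\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of Elagin's theorem that a del Pezzo surface of degree $4$ is determined, canonically and equivariantly, by the orthogonal to its structure sheaf in the derived category. After a correction by a power of the rotation functor and a shift, any equivalence takes seven explicit line bundles to line bundles. The morphisms between these bundles record the five points of the plane that are blown up. The argument also covers characteristic $2$, arbitrary base fields with no Fourier--Mukai hypothesis, and degrees $1$, $2$ and $3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Bondal and Orlov~\cite{BO01}, a Fano variety $X$ is determined by its bounded derived category $\Db(X)$. The \emph{categorical Torelli problem} asks whether a smaller category, the \emph{Kuznetsov component} $\bA_X\subset\Db(X)$, is already enough. This is known for cubic threefolds~\cite{BMMS} and for many other hypersurfaces; see~\cite{LZ25,LZ26} and the references there.

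For a del Pezzo surface $X$ of degree at most $4$, the component is
$$\bA_X=\cO_X^\perp=\{F\in\Db(X)\mid \rH^\bullet(X,F)=0\}.$$
Elagin~\cite{El} settled the problem in degree $4$ in a strong form, expressed through the following notion from~\cite{AM}. A functor $\Phi\colon\bC\to\bD$ is \emph{heavily separable} if there are maps $\Psi\colon\Hom(\Phi X,\Phi Y)\to\Hom(X,Y)$, for all $X,Y\in\bC$, such that
\begin{equation}\label{eq_hs}
\Psi(\Phi(f))=f\qquad\text{and}\qquad\Psi(vu)=\Psi(v)\Psi(u)
\end{equation}
for all $f$ and all composable $u,v$. Naturality of $\Psi$ in $X$ and $Y$ is a consequence of~\eqref{eq_hs}.

The purpose of this note is to give a simpler proof of Elagin's main theorem~\cite[Th.~1]{El}, which is the case of characteristic $\ne2$ of the following statement. Actions, isomorphisms and equivalences in it need not be $\kk$-linear.

\begin{theoremintro}[Theorem~\ref{th_G}]\label{intro_1}
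Let $\kk$ be an algebraically closed field and $G$ a group. The functor $X\mapsto\bA_X$, from quartic del Pezzo $G$-surfaces over $\kk$ and $G$-isomorphisms to $\kk$-linear triangulated $G$-categories and $G$-equivalences, is heavily separable. The same holds if only $\kk$-linear isomorphisms and equivalences are allowed. In particular, a $G$-equivalence $\bA_X\xra{\sim}\bA_Y$ yields a $G$-isomorphism $X\xra{\sim}Y$.
\end{theoremintro}

Over a perfect field of characteristic $\ne 2$, Elagin deduces that a linear equivalence of Fourier--Mukai type forces the surfaces to be isomorphic~\cite[Th.~2]{El}. He expects heavy separability to hold without the Fourier--Mukai hypothesis~\cite[Rem.~3.4]{El}. We confirm this.

\begin{theoremintro}[Theorem~\ref{th_field}]\label{intro_2}
Over any field $\kk$, the functor $X\mapsto\bA_X$ on quartic del Pezzo surfaces is heavily separable with respect to $\kk$-isomorphisms and $\kk$-linear equivalences.
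\end{theoremintro}

The degree enters our proof essentially through one $2\times2$ matrix, so the next result requires little extra work.

\begin{theoremintro}[Theorem~\ref{th_low}]\label{intro_3}
Theorems~\ref{intro_1} and~\ref{intro_2} also hold for del Pezzo surfaces of each of the degrees $1$, $2$, $3$.
\end{theoremintro}

For cubic surfaces over an algebraically closed field, a categorical Torelli theorem is due to Lin and Zhang~\cite[Cor.~1.6]{LZ25}. Degrees $1$ and $2$ are left in~\cite{El} for later work. The indecomposability theorem~\cite[Th.~4]{El} is independent of the Torelli problem, and we do not treat it.

\medskip
We now compare the two proofs of Theorem~\ref{intro_1}. The proof in~\cite{El} rests on two substantial results. One identifies $\bA_X$, through Clifford algebras, with the derived category of a weighted projective line~\cite{BO02,Ku08}; it is needed in a form natural in $X$. The other classifies the autoequivalences of that category~\cite{LM}; it is needed for non-linear functors too. The group $\Aut(X)$ is then computed from the pencil of quadrics and shown to be a retract of $\Aut(\bA_X)$.

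We use neither result and compute neither group. An isomorphism $X\to Y$ is determined by its actions on $\kk$ and on the Picard group. So we attach to an equivalence $u\colon\bA_X\to\bA_Y$ an automorphism $\sigma_u$ of $\kk$ and an isometry $\varphi_u\colon\Pic X\to\Pic Y$, both multiplicative in $u$. The isometry is obtained by correcting $u$ so that it preserves rank and degree. The corrected functor sends line bundles to shifted line bundles, and seven of these suffice to produce an isomorphism inducing $(\sigma_u,\varphi_u)$. The identities~\eqref{eq_hs} then hold by uniqueness. The tools are the description of $X$ as a blow-up of $\P^2$, Riemann--Roch, Serre duality, Bertini's theorem, the blow-up formula for $K_0$, and mutation through~$\cO_X$.

Several ingredients come from earlier work. Lemma~\ref{lemma_rankone} is a special case of results of Kuleshov and Orlov~\cite{KO}. We prove it directly, borrowing from~\cite{KO} and~\cite{Pi} the idea of restricting to an anticanonical curve. The expression of the skew part of the Euler form through rank and degree is also in~\cite{KO}; see~\cite{HT,PR} for related computations. Rotation functors are due to Kuznetsov, see~\cite{Ku19}, and were applied to Torelli problems in~\cite{HR}. Adjusting an equivalence by autoequivalences until it fixes a numerical class is a device familiar from~\cite{BMMS}. Our seven line bundles belong to a standard exceptional collection, see~\cite{HP}. The formal passage to the equivariant statement and the use of Galois descent follow~\cite{El}.

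Section~\ref{section_prelim} contains two geometric lemmas and the construction of $\sigma_u$ and $\varphi_u$. Theorem~\ref{intro_1} is proved in Section~\ref{section_closed}. Sections~\ref{section_field} and~\ref{section_low} give the two extensions and are not needed for it.

\subsection{Conventions}
The field $\kk$ has arbitrary characteristic, and it is algebraically closed until Section~\ref{section_field}. Del Pezzo surfaces are smooth, and they have degree $4$ until Section~\ref{section_low}. An isomorphism $f\colon X\to Y$ means an isomorphism of schemes. It induces a field automorphism
$$\sigma_f=(f^{-1})^*\colon\ \kk=\rH^0(X,\cO_X)\to\rH^0(Y,\cO_Y)=\kk,$$
and $f$ is $\kk$-linear exactly when $\sigma_f=\id$. Equivalences are exact, but not necessarily $\kk$-linear. Duals, tensor products and restrictions are derived. An object $F$ is \emph{exceptional} if $\Hom^\bullet(F,F)=\kk\cdot\id_F$.

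\section{Preliminaries}\label{section_prelim}

\subsection{Quartic del Pezzo surfaces and their isomorphisms}\label{section_dp}
A quartic del Pezzo surface $X$ is the blow-up of $\P^2$ at five points $p_1,\dots,p_5$, no three of them collinear, and $-K_X$ is very ample~\cite{Ma}. Fix such a presentation. Let $H$ be the pull-back of a line and $E_1,\dots,E_5$ the exceptional curves. They form a basis of $\Pic X$, and $K_X=-3H+\sum E_i$. Put $V=\rH^0(X,\cO(H))$, so that $\P^2=\Proj\Sym V$, and let $V_i\subset V$ be the space of linear forms vanishing at $p_i$.

Let $Y$ be a second quartic del Pezzo surface. By an \emph{isometry} $\varphi\colon\Pic X\to\Pic Y$ we mean an isomorphism preserving the intersection form and the canonical class. An isometry transports our presentation to $Y$. Indeed, the class $E_i'=\varphi(E_i)$ satisfies $(E_i')^2=E_i'\cdot K_Y=-1$. It is effective by Riemann--Roch and has anticanonical degree $1$, so it is represented by an integral curve, which is a $(-1)$-curve. These five curves are disjoint. Contracting them gives a smooth rational surface of Picard rank one, that is, $\P^2$. The pull-back of a line is $H'=\frac13(\sum E_i'-K_Y)=\varphi(H)$. We mark by a prime everything attached to this presentation of $Y$.

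\begin{lemma}\label{lemma_iso}
Let $\varphi\colon\Pic X\to\Pic Y$ be an isometry and $\sigma\in\Aut(\kk)$.
\begin{enumerate}
\item There is at most one isomorphism $f\colon X\to Y$ with $\sigma_f=\sigma$ and $f_*=\varphi$ on $\Pic X$.
\item Such an $f$ exists if there is a $\sigma$-semilinear bijection $V\to V'$ taking each $V_i$ onto $V_i'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two such isomorphisms differ by a $\kk$-linear automorphism of $X$ acting trivially on $\Pic X$. It preserves each curve $E_i$, so it descends to a projective transformation of $\P^2$ fixing all the $p_i$. This transformation is the identity.

(2) The bijection extends to an isomorphism of graded rings $\Sym V\to\Sym V'$ which is $\sigma$ in degree zero and takes the ideal of $p_i$ to the ideal of $p_i'$. The resulting isomorphism of planes lifts to the blow-ups, and the lift takes $H$ to $H'$ and $E_i$ to $E_i'$.
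\end{proof}

\subsection{Exceptional objects of rank one}
The rank of a complex is the alternating sum of the ranks of its cohomology sheaves.

\begin{lemma}\label{lemma_rankone}
An exceptional object $F\in\Db(X)$ of rank $1$ is an even shift of a line bundle.
\end{lemma}
\begin{proof}
By Bertini's theorem there is a smooth connected curve $C\in|-K_X|$. Tensoring $0\to\omega_X\to\cO_X\to\cO_C\to0$ with $F^\vee\otimes F$ gives an exact sequence
$$\kk=\Hom(F,F)\to\Hom(F|_C,F|_C)\to\Hom(F,F\otimes\omega_X[1]).$$
The last term is Serre dual to $\Hom(F,F[1])=0$. Hence $F|_C$ is indecomposable. On a smooth curve, an indecomposable complex is a shift of a vector bundle or of a torsion sheaf. Since $F|_C$ has rank $1$, it is a shifted line bundle.

Let $N$ be the cone of the unit map $\cO_X\to F^\vee\otimes F$. We have just shown that $N|_C=0$. So the support of $N$ misses the ample curve $C$, and is therefore finite. On the other hand, $\rH^\bullet(X,N)=0$, because both $\cO_X$ and $F$ are exceptional. These two facts force $N=0$. Thus $F^\vee\otimes F\cong\cO_X$, and every derived fibre of $F$ has total dimension one. So $F$ is a shifted line bundle. The shift is even because the rank is positive.
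\end{proof}

\subsection{The orthogonal to the structure sheaf}
Consider the line bundles
$$L_0=\cO(-2H),\qquad L_i=\cO(E_i-2H)\quad(1\le i\le5),\qquad L_6=\cO(-H).$$
For every $a$, the quotient $\cO(aH+E_i)/\cO(aH)\cong\cO_{E_i}(-1)$ has no cohomology. So $\cO(aH+E_i)$ and $\cO(aH)$ both have the cohomology of $\cO_{\P^2}(a)$. In particular all $L_j$ lie in $\bA_X$, and
\begin{equation}\label{eq_hom}
\Hom^\bullet(L_0,L_j)\text{ is non-zero and lies in degree }0\qquad(0\le j\le6).
\end{equation}
The space $\Hom(L_0,L_i)$ is spanned by the equation of $E_i$ for $1\le i\le 5$. Therefore
\begin{equation}\label{eq_V}
V=\Hom(L_0,L_6),\qquad V_i=\{s\in V\mid s\text{ factors through }L_i\}.
\end{equation}

For $x\in K_0(X)$, write $r(x)$ for the rank, $c(x)\in\Pic X$ for the first Chern class, and $d(x)=-K_X\cdot c(x)$ for the degree. By the blow-up formula~\cite{Or}, the classes of $\cO(-2H)$, $\cO(-H)$, $\cO$ and the $\cO_{E_i}(-1)$ form a basis of $K_0(X)=K_0(\bA_X)\oplus\Z[\cO]$. Hence $[L_0],\dots,[L_6]$ is a basis of $K_0(\bA_X)$, and we have an isomorphism
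$$(r,c)\colon K_0(\bA_X)\xra{\sim}\Z\oplus\Pic X.$$
The Euler form on $K_0(\bA_X)$ is
\begin{equation}\label{eq_chi}
\chi(x,y)=-r(x)r(y)-d(x)r(y)-c(x)\cdot c(y).
\end{equation}
It suffices to check this for line bundles $\cO(D),\cO(D')\in\bA_X$. For them Riemann--Roch gives $D\cdot(D-K_X)=D'\cdot(D'-K_X)=-2$, and so
$$\chi(\cO(D'-D))=1+\tfrac12(D'-D)\cdot(D'-D-K_X)=-1+D\cdot K_X-D\cdot D'.$$
The form is non-degenerate: if $\chi(x,-)=0$, then testing on classes of rank zero gives $c(x)=0$, and then $r(x)=0$.

By Serre duality, tensoring with $\omega_X^{-1}$ maps $\cO_X^\perp$ onto ${}^\perp\cO_X$. Left mutation through $\cO_X$ is an equivalence ${}^\perp\cO_X\to\cO_X^\perp$, see~\cite{BK}. The composite is a $\kk$-linear autoequivalence $T$ of $\bA_X$, the \emph{rotation functor}. It fits into exact triangles
$$\rH^\bullet(X,F\otimes\omega_X^{-1})\otimes\cO_X\to F\otimes\omega_X^{-1}\to T(F).$$
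For $x,y\in K_0(\bA_X)$, these triangles and Serre duality give
\begin{equation}\label{eq_serre}
\chi(Tx,y)=\chi(x\otimes\omega_X^{-1},y)=\chi(y,x).
\end{equation}
If $x$ has rank $r$ and degree $d$, then by Riemann--Roch both the degree and the Euler characteristic of $x\otimes\omega_X^{-1}$ equal $d+rK_X^2$. Thus $T$ acts on rank and degree by
\begin{equation}\label{eq_T}
(r,d)\longmapsto(r-d-rK_X^2,\ d+rK_X^2).
\end{equation}

\subsection{Two invariants of an equivalence}
Let $u\colon\bA_X\xra{\sim}\bA_Y$ be an equivalence, and let $[u]$ denote the induced map on $K_0$. The next lemma is trivial when $u$ is $\kk$-linear, and then $\sigma_u=\id$.

\begin{lemma}\label{lemma_sigma}
The equivalence $u$ preserves exceptional objects and the Euler form. There is a unique $\sigma_u\in\Aut(\kk)$ such that $u(\lambda\cdot\id_F)=\sigma_u(\lambda)\cdot\id_{uF}$ for all $\lambda\in\kk$ and all exceptional $F\in\bA_X$.
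\end{lemma}
\begin{proof}
Let $F$ be exceptional. The ring $\End(uF)\cong\End(F)$ is a field and a finite-dimensional $\kk$-algebra, so it equals $\kk$. Hence $uF$ is exceptional, and $u\colon\End(F)\to\End(uF)$ is an automorphism $\sigma_F$ of $\kk$. For any $F'\in\bA_X$ the bijection
$$\Hom^\bullet(F,F')\to\Hom^\bullet(uF,uF')$$
is $\sigma_F$-semilinear, so it preserves dimensions. Taking $F=L_0,\dots,L_6$, we see that $u$ preserves $\chi$.

If $F'$ is exceptional too, the bijection is also $\sigma_{F'}$-semilinear. So $\sigma_F=\sigma_{F'}$ whenever $\Hom^\bullet(F,F')\ne0$. For every exceptional $F$ we have $\chi(F,F)=1$, hence $\chi(L_j,F)\ne0$ for some $j$. By~\eqref{eq_hom}, $\sigma_F=\sigma_{L_j}=\sigma_{L_0}$ does not depend on $F$.
\end{proof}

The defining property shows that $\sigma_{vu}=\sigma_v\sigma_u$, and that $\sigma_{f_*}=\sigma_f$ for an isomorphism $f\colon X\to Y$.

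\begin{prop}\label{prop_phi}
There are unique $m\in\Z$ and $\epsilon\in\{0,1\}$ such that the equivalence $u^\circ=T^m\circ u[\epsilon]$ preserves rank and degree. One has
$$[u^\circ]=\id\oplus\varphi_u\colon\ \Z\oplus\Pic X\to\Z\oplus\Pic Y$$
for an isometry $\varphi_u$. Moreover, $\varphi_{vu}=\varphi_v\varphi_u$ for any equivalence $v\colon\bA_Y\to\bA_Z$, and $\varphi_{f_*}=f_*$ for any isomorphism $f\colon X\to Y$.
\end{prop}
\begin{proof}
The map $\nu=(r,2r+d)\colon K_0(\bA_X)\to\Z^2$ is surjective, because $E_1$ has degree $1$. By~\eqref{eq_chi},
$$\chi(x,y)-\chi(y,x)=r(x)d(y)-d(x)r(y),$$
so $\ker\nu$ is the radical of the skew part of $\chi$. The same holds on $Y$. Since $[u]$ preserves $\chi$, it descends to a matrix $M\in\mathrm{GL}_2(\Z)$. By~\eqref{eq_T} with $K_X^2=4$, the matrix of $T$ is
$$t=-\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
By~\eqref{eq_serre} and non-degeneracy, $[T]$ is determined by $\chi$. Hence $[u][T]=[T][u]$, and $M$ commutes with $t$. Therefore $M=\pm\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\in\Z$, and $(-1)^\epsilon t^mM=1$ for exactly one pair $(m,\epsilon)$.

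The map $[u^\circ]$ preserves $r$, $d$ and $\chi$. By~\eqref{eq_chi} it preserves the symmetric form $c(x)\cdot c(y)$. So it respects the radical $\Z\oplus0$ of this form, as well as $\ker r=0\oplus\Pic$. Thus $[u^\circ]=\id\oplus\varphi_u$, where $\varphi_u$ preserves the intersection form and the degree, hence also the canonical class.

Since $[T]$ commutes with $[v]$, the map $[v^\circ][u^\circ]$ has the form $\pm[T]^l[vu]$. It preserves rank and degree, so it equals $[(vu)^\circ]$ by uniqueness. Finally, $f_*$ already preserves rank and degree, so $(f_*)^\circ=f_*$.
\end{proof}

\section{Main results}

\subsection{Algebraically closed fields}\label{section_closed}

\begin{theorem}\label{th_main}
Let $X,Y$ be quartic del Pezzo surfaces over an algebraically closed field $\kk$. For every equivalence $u\colon\bA_X\xra{\sim}\bA_Y$ there is a unique isomorphism $\Psi(u)\colon X\xra{\sim}Y$ inducing $\sigma_u$ on $\kk$ and $\varphi_u$ on Picard groups. It depends only on the isomorphism class of $u$, it is $\kk$-linear if $u$ is, and
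$$\Psi(f_*)=f,\qquad\Psi(vu)=\Psi(v)\Psi(u).$$
\end{theorem}
\begin{proof}
Present $X$ as a blow-up of the plane, and transport the presentation to $Y$ by $\varphi_u$. The object $u^\circ(L_j)$ is exceptional by Lemma~\ref{lemma_sigma}. By Proposition~\ref{prop_phi} it has rank $1$ and the same first Chern class as $L_j'$. Lemma~\ref{lemma_rankone} gives $u^\circ(L_j)\cong L_j'[n_j]$ for some integers $n_j$. By~\eqref{eq_hom}, applied on $X$ and on $Y$, all $n_j$ equal $n_0$.

Put $w=u^\circ[-n_0]$ and fix isomorphisms $w(L_j)\cong L_j'$. Then $w$ gives a bijection
$$V=\Hom(L_0,L_6)\to\Hom(L_0',L_6')=V'.$$
It is $\sigma_u$-semilinear, because $T$ and the shifts are $\kk$-linear. By~\eqref{eq_V} it takes $V_i$ onto $V_i'$. So $\Psi(u)$ exists and is unique by Lemma~\ref{lemma_iso}.

The pair $(\sigma_u,\varphi_u)$ depends only on the isomorphism class of $u$, is multiplicative in $u$, and equals $(\sigma_f,f_*)$ for $u=f_*$. Also $\sigma_u=\id$ for $\kk$-linear $u$. Together with uniqueness, this gives the remaining assertions.
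\end{proof}

Now let $G$ be a group. An action of $G$ on $X$ by scheme automorphisms $\rho_g^X$ induces an action on $\bA_X$ by the functors $(\rho^X_g)_*$, and a $G$-isomorphism $f$ induces a $G$-equivalence $f_*$. Here a $G$-equivalence is an equivalence $u$ together with a coherent system of isomorphisms
\begin{equation}\label{eq_G}
(\rho_g^Y)_*\circ u\cong u\circ(\rho_g^X)_*,\qquad g\in G.
\end{equation}
Only the existence of these isomorphisms will matter.

\begin{theorem}\label{th_G}
The functor $X\mapsto\bA_X$, $f\mapsto f_*$, from quartic del Pezzo $G$-surfaces over $\kk$ and $G$-isomorphisms to $\kk$-linear triangulated $G$-categories and isomorphism classes of $G$-equivalences, is heavily separable. So is the functor obtained by allowing only $\kk$-linear morphisms on both sides.
\end{theorem}
\begin{proof}
Let $u$ be a $G$-equivalence. Applying $\Psi$ to~\eqref{eq_G} gives $\rho_g^Y\Psi(u)=\Psi(u)\rho_g^X$, so $\Psi(u)$ is a $G$-isomorphism. By Theorem~\ref{th_main}, the maps $\Psi$ satisfy~\eqref{eq_hs} and preserve $\kk$-linearity.
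\end{proof}

This completes the proof of Theorem~\ref{intro_1}.

\subsection{Arbitrary fields}\label{section_field}
Let $\kk$ be any field. Call a quartic del Pezzo surface \emph{split} if it is the blow-up of $\P^2$ at five rational points. Every quartic del Pezzo surface becomes split over a finite Galois extension. This is clear if $\kk$ is perfect, and it follows from Coombes' theorem~\cite{Co} in general.

For split surfaces and \emph{linear} isomorphisms and equivalences, Theorem~\ref{th_main} holds over any field, with the same proof. Indeed, algebraic closedness was used in three places. In Section~\ref{section_dp}, contracting the $E_i'$ now gives a form of $\P^2$ with rational points, which is again $\P^2$. In Lemma~\ref{lemma_rankone}, the vanishing of $N$ can be checked over the algebraic closure. Lemma~\ref{lemma_sigma} is trivial for linear functors.

To reach the split case we must extend scalars in an abstract equivalence. The following lemma is known, compare~\cite{Ba,So}; we include the argument.

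\begin{lemma}\label{lemma_basechange}
Let $\KK/\kk$ be a finite Galois extension and $\pi\colon X_\KK\to X$ the projection. Then $\pi_*$ identifies $\bA_{X_\KK}$ with the category of pairs $(F,\alpha)$, where $F\in\bA_X$ and $\alpha\colon\KK\to\End(F)$ is a $\kk$-algebra homomorphism; morphisms of pairs are those commuting with $\KK$. A triangle in $\bA_{X_\KK}$ is exact if and only if its image under $\pi_*$ is exact.
\end{lemma}
\begin{proof}
Both $\pi_*$ and $\pi^*$ preserve the vanishing of cohomology. Let $\Gamma$ be the Galois group. For a pair $(F,\alpha)$, the algebra $\KK\otimes_\kk\KK\cong\prod_{\gamma\in\Gamma}\KK$ acts on $\pi^*F$. Let $e$ be the idempotent of the factor $\gamma=1$. Idempotents split in $\Db(X_\KK)$, so we get a functor $(F,\alpha)\mapsto e\,\pi^*F$. It is quasi-inverse to $\pi_*$. Indeed, $\pi_*(e\,\pi^*F)=e(\KK\otimes_\kk F)\cong F$ as pairs, and for $B\in\bA_{X_\KK}$ the idempotent $e$ cuts out the summand $B$ of $\pi^*\pi_*B\cong\bigoplus_\gamma\gamma^*B$.

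This decomposition also shows that any triangle $\Delta$ is a direct summand of $\pi^*\pi_*\Delta$. A direct summand of an exact triangle is exact, which gives the last assertion.
\end{proof}

\begin{theorem}\label{th_field}
Over any field $\kk$, the functor $X\mapsto\bA_X$, from quartic del Pezzo surfaces and $\kk$-isomorphisms to $\kk$-linear triangulated categories and isomorphism classes of $\kk$-linear equivalences, is heavily separable. In particular, if $\bA_X$ and $\bA_Y$ are $\kk$-linearly equivalent, then $X\cong Y$ over $\kk$.
\end{theorem}
\begin{proof}
Let $u\colon\bA_X\to\bA_Y$ be a $\kk$-linear equivalence. Choose a finite Galois extension $\KK/\kk$, with group $\Gamma$, that splits $X$ and $Y$. By Lemma~\ref{lemma_basechange}, the rule $(F,\alpha)\mapsto(uF,u\circ\alpha)$ defines an exact $\KK$-linear equivalence $u_\KK\colon\bA_{X_\KK}\to\bA_{Y_\KK}$. Put $h=\Psi(u_\KK)\colon X_\KK\to Y_\KK$.

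An element $\gamma\in\Gamma$ acts on pairs by $(F,\alpha)\mapsto(F,\alpha\circ\gamma^{-1})$, so it commutes with $u_\KK$. It also commutes with $[T]$. Hence $\varphi_{u_\KK}$ is $\Gamma$-equivariant, and the $\KK$-isomorphisms $h$ and $\gamma h\gamma^{-1}$ agree on Picard groups. By Lemma~\ref{lemma_iso}(1) they are equal. So $h$ descends to a $\kk$-isomorphism $X\to Y$.

Thus equivalences exist only between components of isomorphic surfaces. Fix one splitting field $\KK$ for each isomorphism class, and use it to define $\Psi(u)$ as the descent of $\Psi(u_\KK)$. Since $(vu)_\KK\cong v_\KK u_\KK$ and $(f_*)_\KK\cong(f_\KK)_*$, the identities~\eqref{eq_hs} follow from the split case.
\end{proof}

\section{Del Pezzo surfaces of lower degree}\label{section_low}

\begin{theorem}\label{th_low}
For each $n\in\{1,2,3\}$, Theorems~\ref{th_main}, \ref{th_G} and~\ref{th_field} hold for del Pezzo surfaces of degree $n$, with $\varphi_u$ defined as below.
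\end{theorem}
\begin{proof}
We now have $9-n$ points $p_i$ and $11-n$ line bundles $L_j$. Only two steps need further comment.

First, Lemma~\ref{lemma_rankone} requires a smooth anticanonical curve. In characteristic zero its existence is classical. In positive characteristic it follows from~\cite[Th.~1.4]{KN}, which lists the Du Val del Pezzo surfaces without a smooth anticanonical member; all surfaces in the list are singular.

Second, we must adapt Proposition~\ref{prop_phi}. By~\eqref{eq_T}, the matrix of $T$ in the coordinates $(r,d)$ is
$$t=\begin{pmatrix}1-n&-1\\n&1\end{pmatrix}.$$
It has determinant $1$ and trace $2-n$, so its order is $6,4,3$ for $n=1,2,3$. A rational matrix commuting with $t$ has the form $a+bt$. If it is integral, its second column shows that $a,b\in\Z$. So the matrix $M$ of $u$ is a unit of $\Z[t]$, which is the ring of Eisenstein or Gaussian integers. For $n=1,2$ the units are the powers of $t$, and we always take $\epsilon=0$. For $n=3$ the units are $\pm1,\pm t,\pm t^2$, and we allow $\epsilon\in\{0,1\}$. In each case $(-1)^\epsilon t^mM=1$ has a solution, with $\epsilon$ unique and $m$ unique modulo the order of $t$.

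This ambiguity does not affect $[u^\circ]$. Indeed, for $x\in\ker(r,d)$ we have $\chi(Tx,y)=\chi(y,x)=\chi(x,y)$ for all $y$, so $Tx=x$. As $1$ is not an eigenvalue of $t$, the operator $[T]$ is conjugate over $\Q$ to $\id\oplus t$, and so has the same order as $t$.

Hence $[u^\circ]$ is well defined. The rest of the proof of Proposition~\ref{prop_phi} shows that $[u^\circ]=\id\oplus\varphi_u$ for an isometry $\varphi_u$, with $\varphi_{vu}=\varphi_v\varphi_u$ and $\varphi_{f_*}=f_*$. The proofs of the three theorems now apply unchanged.
\end{proof}

\end{document}
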